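# Long-Time Stability and Radiative Decay of Cylindrical and Spherical Solitons in the Benney–Luke Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that small radial solitary waves of the Benney–Luke equation in two and three dimensions keep their shape while they diverge or converge. Their height follows the classical $r^{-2/3}$ and $r^{-4/3}$ laws and may change by an arbitrarily large factor. All small radial perturbations in the energy space are allowed. We also determine, to leading order, the energy that the wave leaves behind. In the plane this is an explicit multiple of the logarithm of the radius. A diverging ring therefore survives up to a radius that is exponentially large in its energy, and the $r^{-2/3}$ law first fails on this scale.

## 1 Introduction

We consider radially symmetric solutions of the Benney–Luke equation

$$\Phi_{tt}-\Delta\Phi+a\Delta^2\Phi-b\Delta\Phi_{tt}+\Phi_t\Delta\Phi+\partial_t|\nabla\Phi|^2=0,\qquad x\in\mathbb R^d,\quad d\in\{2,3\}, \tag{1.1}$$

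with fixed parameters $0<a<b$. For $d=2$ this is an isotropic model for long water waves, and $b-a=1/3$ corresponds to pure gravity waves [1, 23].

To treat both directions of propagation together, we use a signed radius: $r=|x|$ for diverging waves and $r=-|x|$ for converging waves. Put

$$m=d-1,\qquad \gamma=\tfrac12(b-a),\qquad A=1-a\Delta,\qquad B=1-b\Delta.$$

We identify a radial vector field $q\nabla r$ with its component $q$, so that $\operatorname{div}q=q_r+mq/r$. The pair $U=(q,h)=(\Phi_r,-\Phi_t)$ then solves

$$q_t=-h_r,\qquad Bh_t=-A\operatorname{div}q-h\operatorname{div}q-2qh_r. \tag{1.2}$$

This system conserves the energy

$$\mathcal E(U)=\tfrac12\|U\|^2=\int_{\mathbb R^d}e(U)\,dx,\qquad e(U)=\tfrac12\big(q^2+a(\operatorname{div}q)^2+h^2+bh_r^2\big).$$

The planar problem $m=0$ has the solitary waves $(Q_k,cQ_k)(r-ct)$, where

$$c=c(k)=\Big(\frac{1-ak^2}{1-bk^2}\Big)^{1/2},\qquad Q_k(z)=\frac{c^2-1}{c}\operatorname{sech}^2(kz/2).$$

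For small $k$ they have width of order $1/k$, height close to $2\gamma k^2$ and energy of order $k^3$. Fix a smooth cutoff $\chi=\chi(|x|)$ that vanishes for $|x|\le1$ and equals one for $|x|\ge2$. Placing the crest at $r=\rho$ gives the cylindrical or spherical profile

$$S_{k,\rho}=\chi\cdot(Q_k,cQ_k)(r-\rho). \tag{1.3}$$

Suppose that a wave starts as $S_{k_0,R}$ and keeps both its shape and its energy. Then $|\rho|^mk^3$ is almost constant, and so

$$k\approx\lambda(\rho):=k_0(R/\rho)^{m/3}. \tag{1.4}$$

The height should thus be proportional to $|\rho|^{-2/3}$ in the plane and to $|\rho|^{-4/3}$ in space.

**Formal theory.** The study of such waves goes back to Iordansky [8] and Miles [14] for water waves, and to Maxon and Viecelli [13] for plasmas. It is based on the cylindrical and spherical Korteweg–de Vries (KdV) equations. Perturbation theory for these equations yields (1.4), together with a shelf that trails the wave [9, 10]. The cylindrical KdV equation also has exact pulse solutions built from Airy functions [2, 19]. We refer to [3, 7] for experiments and numerical studies.

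**Rigorous theory.** Small planar solitary waves of (1.1) were shown to be asymptotically stable by Mizumachi, Pego and Quintero [15]. Transverse perturbations are treated in [16]. These waves are infinitely indefinite critical points of the energy–momentum functional, so the proofs use the exponential weights of Pego and Weinstein [22] in place of a variational argument. For KdV-type equations in one dimension, solitons have been followed through slowly varying media [4, 5, 18] and under weak multiplicative forcing [26, 27]. In all these results the amplitude stays in a fixed compact subset of $(0,\infty)$.

Much less is known in the radial case. Kwak and Muñoz [11] prove local energy decay for small radial solutions of $abcd$ systems. Hornick, Pelinovsky and Schneider [6] justify the cylindrical KdV equation for a regularized Boussinesq equation, between two radii with a fixed ratio. They also show that the exact pulses are not square integrable and hence fall outside their theorem. They leave the rigorous description of diverging solitary waves open. To our knowledge, (1.4) has not been proved for any multidimensional wave model.

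**Present work.** We prove (1.4) directly for the Cauchy problem (1.2), with constants that do not depend on the ratio of the final and initial radii. We also identify the leading correction. Between the radii $R$ and $\rho$, the wave radiates the energy

$$\Gamma(\rho)=\begin{cases}\dfrac{16\pi}{9}(b-a)\,\big|\log(\rho/R)\big|,& d=2,\\[2mm] \dfrac{128\pi}{9}(b-a)\,|\rho-R|,& d=3,\end{cases} \tag{1.5}$$

whatever its amplitude.

**Main result.** Our hypotheses involve a small number $\delta>0$.

> **S1.** *The radii $R<R_1$ have the sign of $r$, and $k_0>0$, $\varepsilon\in(0,\delta]$ satisfy*
> $$\lambda(\rho)\le\delta,\qquad |\rho|\,\lambda(\rho)^3\ge1/\varepsilon,\qquad \rho\in[R,R_1].$$
> *The radial solution $U$ of (1.2) has energy $E$, and*
> $$\|U(0)-S_{k_0,R}\|\le\varepsilon\|S_{k_0,R}\|,\qquad \Gamma(R_1)\le E/4.$$

The lower bound on $|\rho|\lambda^3$ says that the radius changes little during the dispersive time $\lambda^{-3}$. For $d=2$ the quantity $|\rho|\lambda^3$ is constant, and this condition just asks for large energy.

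**Theorem 1.1** (See Section 7). *There are $\delta,C>0$, depending only on $a,b,d$, with the following property. Under S1 there are a time $t_*<\infty$ and functions $k,\rho\in C^1([0,t_*])$ with $\rho(t_*)\ge R_1$ and*

$$|k(0)/k_0-1|+k_0|\rho(0)-R|\le C\varepsilon,\qquad |\rho'-1|\le Ck,\qquad \tfrac12\le k/\lambda(\rho)\le2,$$

*such that $V(t)=U(t)-S_{k(t),\rho(t)}$ satisfies*

$$\int_{\mathbb R^d}\min\big\{1,e^{k(r-\rho)/100}\big\}\,e(V)\,dx\le C\varepsilon^2E,\qquad t\in[0,t_*]. \tag{1.6}$$

The remainder thus stays small near the crest and ahead of it. Behind the crest it can collect a fixed fraction of the energy. The next theorem quantifies this and gives the amplitude law. It involves an explicit profile $P$, defined in Lemma 2.4, with $P(-\infty)=-2$ and $P(+\infty)=0$.

**Theorem 1.2** (See Section 8). *For each $\eta>0$ there are $\delta,C>0$ such that, under S1, the functions in Theorem 1.1 also satisfy, on $[0,t_*]$,*

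$$\big|\mathcal E(V)-\Gamma(\rho)\big|\le\eta\Gamma(\rho)+C\varepsilon^2E, \tag{1.7}$$

$$\Big|\frac{k^3}{\lambda(\rho)^3}-1+\frac{\Gamma(\rho)}E\Big|\le\eta\frac{\Gamma(\rho)}E+C(\varepsilon+k_0^2+k^2), \tag{1.8}$$

$$\gamma\int_0^tk^3\int_{\mathbb R^d}e^{-k|r-\rho|/2}\Big|V-\frac{2m}{3k\rho}P\big(k(r-\rho)\big)(1,1)\Big|^2dx\,dt'\le\eta\Gamma(\rho(t))+C\varepsilon^2E. \tag{1.9}$$

With $V$ replaced by zero, the left side of (1.9) is of order $\Gamma$. Once $\Gamma\gg\varepsilon^2E$, the estimate therefore identifies the shelf in a time-averaged sense. Its height is $-4m/(3k\rho)$, a depression behind diverging waves and an elevation behind converging ones.

For diverging rings we obtain the scale on which (1.4) breaks down.

**Corollary 1.3.** *Let $d=2$, $r=|x|$ and $\theta_0\in(0,1/4)$. Consider a sequence of solutions for which*

$$k_0\to0,\qquad K:=3(b-a)Rk_0^3\to\infty,\qquad \|U(0)-S_{k_0,R}\|/\|S_{k_0,R}\|\to0.$$

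*Then Theorem 1.1 eventually applies with $R_1=Re^{\theta_0K}$ and $\varepsilon\to0$. Uniformly on $[0,t_*]$,*

$$\frac{k^2}{k_0^2}=\Big(\frac R\rho\Big)^{2/3}\Big(1-\frac{\log(\rho/R)}K\Big)^{2/3}(1+o(1)),\qquad \frac{\mathcal E(V)}E=\frac{\log(\rho/R)}K+o(1).$$

In this range, the $r^{-2/3}$ law holds if and only if $\log(\rho/R)=o(K)$. The same logarithmic correction can be read off formally from the pulses of [2, 19], by locating their crest with the Airy asymptotics.

**Approach.** The proof combines two estimates that are uniform as $k\to0$.

The first is a monotonicity inequality for the energy of $V$ ahead of a moving sphere. Such inequalities are central to the work of Martel and Merle [12], and versions for small solutions of (1.1) appear in [15, 16]. Here we write the energy flux as a sum of squares without curvature errors. The wake enters the critical nonlinear term only through its $L^2$ norm, as in [17], and a sharp Gagliardo–Nirenberg inequality allows it to be comparable to the wave itself.

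The second estimate controls $V$ near the crest. We cut time into windows of fixed length in the current KdV time scale, and use the decay estimate of [22] with frozen parameters on each window. Westdorp and Hupkes [27] use such windows to follow large amplitude changes of forced KdV solitons; see also the recentering argument in [15]. We reach the frozen KdV flow by a compactness argument. Its limit relaxes to the shelf $P$, which produces the constants in (1.5).

**Challenges.** Our results concern small radial waves, and they follow the wave until it has lost a quarter of its energy. The last restriction enters only through Lemma 4.4. Corollary 1.3 suggests that a ring disappears when $\log(\rho/R)\approx K$, but we do not prove this. One would have to show that the wake cannot refocus into a faster wave, and energy bounds alone do not give that information.

**Outline.** Section 2 collects well-posedness and linear stability facts. Section 3 introduces the modulation parameters. The monotonicity inequality is proved in Section 4 and the estimate on a single window in Section 5. Section 6 sums over the windows. The main results follow in Sections 7 and 8, and Appendix A contains two computations.

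## 2 Preliminaries

Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $a,b,d$ and on any fixed test function, unless a subscript indicates otherwise. Integrals without a differential are over $\mathbb R^d$. We write $(f,\tilde f)=\int_{\mathbb R}f\tilde f\,dy$, and $\omega$ for the area of the unit sphere in $\mathbb R^d$.

**Functional set-up.** Let $\mathcal H$ be the Hilbert space of radial pairs with $\|U\|<\infty$, with inner product $\langle\cdot,\cdot\rangle$. Radial fields are curl free, so $\|U\|$ is equivalent to the $H^1$ norm of $(q\nabla r,h)$. Let $\mathcal G$ be the symmetric bilinear map with $\mathcal G(U,U)=-h\operatorname{div}q-2qh_r$. Then (1.2) reads

$$U_t=JU+\mathcal N(U,U),\qquad JU=(-h_r,-B^{-1}A\operatorname{div}q),\qquad \mathcal N=(0,B^{-1}\mathcal G).$$

Note that

$$h\,\mathcal G(U,U)=-\operatorname{div}(h^2q),\qquad\text{and hence}\qquad\langle\mathcal N(U,U),U\rangle=0. \tag{2.1}$$

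**Lemma 2.1.** *Each initial value in $\mathcal H$ gives a unique mild solution $U\in C(\mathbb R;\mathcal H)$ of (1.2), and $\|U(t)\|$ is constant.*

*Proof.* In the Fourier variables $\big((1+a|\xi|^2)^{1/2}|\xi|\hat\Phi,\ (1+b|\xi|^2)^{1/2}\hat h\big)$, the operator $J$ is multiplication by a real skew-symmetric matrix. It is therefore skew-adjoint on $\mathcal H$. Since $H^1\subset L^4$ and $L^{4/3}\subset H^{-1}$, the map $\mathcal N:\mathcal H\times\mathcal H\to\mathcal H$ is bounded. Picard iteration gives a local solution, and (2.1) makes its norm constant. ∎

**Lemma 2.2.** *Let $g>0$ be bounded and Lipschitz with $|\nabla g|\le b^{-1/2}g$. For $p\in\{4/3,2\}$ and $G\in L^p$,*

$$\|g^{1/2}\nabla B^{-1}G\|_{L^2}\lesssim\|g^{1/2}G\|_{L^p}.$$

*Proof.* Testing $Bu=G$ with $gu$ gives

$$\tfrac12\int g(u^2+b|\nabla u|^2)\le\int gGu\lesssim\|g^{1/2}G\|_{L^p}\|g^{1/2}u\|_{H^1}.$$

The left side controls $\|g^{1/2}u\|_{H^1}^2$. ∎

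**Linear stability tools.** Put

$$\phi(y)=\tfrac32\operatorname{sech}^2(y/2),\qquad\Lambda\phi=2\phi+y\phi',\qquad\mathcal L=\partial_y(-\partial_y^2+1-2\phi).$$

Then $\phi''=\phi-\phi^2$, and

$$\mathcal L\phi'=0,\quad\mathcal L\Lambda\phi=-2\phi',\quad\mathcal L^*\phi=0,\qquad(\phi,\phi)=6,\quad(\Lambda\phi,\phi)=9,\quad(\phi',\phi')=\tfrac65. \tag{2.2}$$

By parity, $\phi'$ is orthogonal to $\phi$ and $\Lambda\phi$. Let $L^2_\nu$ be the space with norm $\|f\|_\nu=\|e^{\nu y}f\|_{L^2(\mathbb R)}$.

**Theorem 2.3** ([22]; see also [17, Proposition 2.2]). *Let $0<\nu<1/\sqrt3$. The operator $\mathcal L$, with domain $\{f:e^{\nu y}f\in H^3\}$, generates a $C_0$-semigroup on $L^2_\nu$. Zero is an isolated eigenvalue with generalized eigenspace $\operatorname{span}\{\phi',\Lambda\phi\}$. The complementary spectral projection $\Pi$ satisfies*

$$\|e^{\tau\mathcal L}\Pi f\|_\nu\le C_\nu e^{-\kappa_\nu\tau}\|f\|_\nu,\qquad\tau\ge0,$$

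*for some $C_\nu,\kappa_\nu>0$.*

We fix $\alpha=1/200$ and only use $\nu\in[\alpha/4,\alpha]$. The operators $e^{\tau\mathcal L}\Pi$ for different $\nu$ agree on $C_c^\infty$. Interpolation between the endpoint weights [24] therefore makes the constants uniform on this range.

**Lemma 2.4.** *Let*

$$P=\tanh(y/2)-1+\tfrac23y\phi+\tfrac16y^2\phi'+p_1\phi'+p_2\Lambda\phi,$$

*where the constants $p_1,p_2$ are determined by $(P,\phi)=(P,\phi')=0$. Then*

$$\mathcal LP-\phi+\tfrac23\Lambda\phi\in\mathbb R\phi',\qquad-(\phi',P^2)+\tfrac23(\Lambda\phi,P)=2. \tag{2.3}$$

*Proof.* The operator $-\partial_y^2+1-2\phi$ acts as follows:

$$1\mapsto1-2\phi,\qquad\tanh(y/2)\mapsto\tanh(y/2)+\tfrac53\phi',\qquad4y\phi+y^2\phi'\mapsto-4y\phi-10\phi'.$$

Since $\partial_y\tanh(y/2)=\phi/3$, this gives the first claim. It implies $(\mathcal LP,P)=-\frac23(\Lambda\phi,P)$. On the other hand, integration by parts gives $(\mathcal LP,P)=-\frac12P(-\infty)^2-(\phi',P^2)$, and $P(-\infty)=-2$. ∎

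## 3 Global modulation system

In this section we choose $k(t)$ and $\rho(t)$, and show that near the crest the remainder approximately solves a forced linear KdV equation. Throughout, $k$ is small and $|\rho|k^3\ge1$. In particular $k|\rho|\ge\max\{k^{-2},|\rho|^{2/3}\}$. We write $S=S_{k,\rho}$ and

$$y=k(r-\rho),\qquad s=\tfrac43\gamma k^2,\qquad\mu=\frac m{2\gamma\rho k^3},\qquad M=\frac{2\omega s^2|\rho|^m}k=\tfrac{32}9\gamma^2\omega|\rho|^mk^3.$$

For a function $f$ on $\mathbb R$, let $[f]=s\chi f(y)$ and $X_f=([f],[f])$. For a pair $X$, let

$$X^\flat=(X_1-a\partial_r\operatorname{div}X_1,\ BX_2),\qquad\text{so that}\qquad\langle V,X\rangle=\int V\cdot X^\flat.$$

The notation $F=\mathcal O(\kappa)$ means that $F$ vanishes for $|x|\le1$, and that $F$ and each of its iterated derivatives under $k^{-1}\partial_r$, $k^{-1}\partial_\rho$, $k\partial_k$ is $O(\kappa e^{-3|y|/4})$. The error made by the profile (1.3) is

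$$\mathcal R=JS+\mathcal N(S,S)-c\,\partial_\rho S.$$

**Lemma 3.1** (See Appendix A). *Let $f,\tilde f$ and all their derivatives be $O(e^{-7|y|/8})$. Then $X_f^\flat=X_f+\mathcal O(k^4)$ and*

$$S=X_\phi+\mathcal O(k^4),\qquad k^{-1}\partial_\rho S=-X_{\phi'}+\mathcal O(k^4),\qquad k\partial_kS=X_{\Lambda\phi}+\mathcal O(k^4), \tag{3.1}$$

$$\mathcal R_1=\mathcal O(k^4/|\rho|),\qquad\mathcal R^\flat=-2\gamma k^3\mu\,(0,[\phi])+\mathcal O(k^4/|\rho|), \tag{3.2}$$

$$\big((c\partial_\rho-J)X_f\big)^\flat=\gamma k^3\big(-[f'],\,[2f'''-f']\big)+\mathcal O(k^7+k^2/|\rho|), \tag{3.3}$$

$$\langle X_f,X_{\tilde f}\rangle=M\big((f,\tilde f)+O(k^2)\big). \tag{3.4}$$

We decompose the solution as

$$U=S_{k,\rho}+V,\qquad V=(v,\zeta),\qquad\langle V,S\rangle=\langle V,\partial_\rho S\rangle=0. \tag{3.5}$$

The first orthogonality condition and Lemma 3.1 give

$$E=\mathcal E(S)+\mathcal E(V),\qquad\mathcal E(S)=3M(1+O(k^2)). \tag{3.6}$$

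Let $N$ be the value of $M$ at $(k_0,R)$, and write $\lambda=\lambda(\rho)$. Then $M/N=(k/\lambda)^3$. Set

$$w=v-\zeta,\qquad|\partial V|^2=(\operatorname{div}v)^2+\zeta_r^2,\qquad Y=\lambda(r-\rho),\qquad\psi(Y)=\frac1{1+e^{-\alpha Y}}.$$

For $L\ge0$ we measure the remainder by

$$I_L=\frac1N\int\psi(Y-L)\,e(V),\qquad\ell^2=\frac1N\int e^{-|y|/2}|V|^2,$$

$$D_L=\frac1N\int\psi'(Y-L)\Big(|V|^2+\frac{w^2+|\partial V|^2}{k^2}\Big).$$

Our estimates are made under the following condition, which depends on a small number $\vartheta>0$. A time interval on which it holds is called *$\vartheta$-admissible*.

> **C1.** *The decomposition (3.5) holds with $C^1$ functions $k,\rho$, and*
> $$k+|\mu|\le\vartheta,\qquad I_0\le\vartheta^2,\qquad\tfrac12\le\lambda/k\le2,\qquad\|V\|^2\le\tfrac25\|S\|^2.$$

We have $\frac\alpha4e^{-\alpha|Y|}\le\psi'\le\alpha e^{-\alpha|Y|}$, as well as $\psi'\le\alpha\psi$ and $|\psi''|\le\alpha\psi'$. Hence $e^{\alpha L}D_L$ is nondecreasing in $L$, and under C1

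$$\ell^2\lesssim D_0,\qquad\ell^2+k^2D_0\lesssim I_0,\qquad I_L\le I_0\le e^{\alpha L}I_L,\qquad D_L\le e^{\alpha L}D_0. \tag{3.7}$$

Finally, we introduce the KdV variables

$$\tau=\gamma\int_0^tk^3\,dt',\qquad\beta_1=\frac{\rho'-c}{\gamma k^2},\qquad\beta_2=\frac{k'}{\gamma k^4},\qquad W(\tau,y)=\frac1s\Big(\frac r\rho\Big)^{m/2}\zeta(t,r),$$

with $W=0$ where $r/\rho\le0$. We abbreviate $\Xi=|\mu|+D_0^{1/2}$.

**Proposition 3.2.** *There is $\vartheta_1>0$ such that, on every $\vartheta_1$-admissible interval,*

$$|\beta_1|+|\beta_2|\lesssim|\mu|+\ell+kD_0\lesssim\Xi,\qquad|\rho'-1|\lesssim k,\qquad|k'|\lesssim k^3. \tag{3.8}$$

*Moreover, for each $f\in C_c^\infty(\mathbb R)$,*

$$M^{-1}\langle V,X_f\rangle=(W,f)+O(k\Xi),\qquad|(W,\phi)|+|(W,\phi')|\lesssim k\Xi, \tag{3.9}$$

$$M^{-1}\frac d{d\tau}\langle V,X_f\rangle=(W,\mathcal L^*f)+(-\mu\phi+\beta_1\phi'-\beta_2\Lambda\phi,f)+O(k\Xi+\Xi^2), \tag{3.10}$$

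$$M^{-1}\frac d{d\tau}\mathcal E(V)=-(\phi',W^2)-\beta_2(\Lambda\phi,W)+O(k\Xi^2). \tag{3.11}$$

*Proof.* We have $\int e^{-|y|/2}\lesssim Nk^{-4}$ and $\int e^{-|y|/2}(w^2+|\partial V|^2)\lesssim Nk^2D_0$. Also $|\chi\,(r/\rho)^{m/2}-1|\lesssim k^2|y|$. For $F=\mathcal O(k^2)$ and $f$ as in Lemma 3.1, the Cauchy–Schwarz inequality therefore gives

$$\int|F||V|\lesssim N\ell,\qquad\int|F||w|\lesssim NkD_0^{1/2},\qquad2\int\zeta[f]=M\big((W,f)+O(k^2\ell)\big). \tag{3.12}$$

Together with (3.1) and (3.5), this proves (3.9).

The remainder is a mild solution of

$$V_t=JV+2\mathcal N(S,V)+\mathcal N(V,V)+\mathcal R-\gamma k^2\beta_1\partial_\rho S-\gamma k^4\beta_2\partial_kS. \tag{3.13}$$

For a family $X=X(k,\rho)=\mathcal O(k^2)$, it follows that

$$\begin{aligned}\frac d{dt}\langle V,X\rangle={}&\langle V,(c\partial_\rho-J)X\rangle+\langle2\mathcal N(S,V)+\mathcal N(V,V)+\mathcal R,X\rangle\\&-\gamma k^2\beta_1\big(\langle\partial_\rho S,X\rangle-\langle V,\partial_\rho X\rangle\big)-\gamma k^4\beta_2\big(\langle\partial_kS,X\rangle-\langle V,\partial_kX\rangle\big).\end{aligned} \tag{3.14}$$

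Integration by parts shows that

$$2\langle\mathcal N(S,V),X\rangle=\int v\,(S_2\partial_rX_2-X_2\partial_rS_2)+\int\zeta\,(2S_1\partial_rX_2+X_2\operatorname{div}S_1), \tag{3.15}$$

$$\begin{aligned}\langle\mathcal N(V,V),X\rangle&=\int\big(v\zeta\,\partial_rX_2+\tfrac12\zeta^2\operatorname{div}X_2-w\zeta_rX_2\big)\\&=\tfrac32\int\zeta^2\partial_rX_2+O(k^4ND_0).\end{aligned} \tag{3.16}$$

These two quantities are $O(k^3N\ell)$ and $O(k^3N(\ell^2+kD_0))$, respectively.

First take $X=S$ and $X=k^{-1}\partial_\rho S$, for which the left side of (3.14) vanishes. The identity $(c\partial_\rho-J)S=\mathcal N(S,S)-\mathcal R$ and its $\rho$-derivative show that $((c\partial_\rho-J)X)^\flat=\mathcal O(k^5)$ in both cases. The first line of (3.14) is thus $O(k^3N(|\mu|+\ell+kD_0))$. By (2.2), (3.1) and (3.4), the matrix multiplying $(\beta_2,\beta_1)$ is

$$-\gamma k^3M\big(\operatorname{diag}(9,\tfrac65)+O(k^2+\ell)\big). \tag{3.17}$$

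Inverting it and using $k^2D_0\lesssim1$ gives (3.8).

Next take $X=X_f$ and divide (3.14) by $\gamma k^3M$. Using Lemma 3.1 and (3.12), we find the following contributions.

- The first term gives $(W,f'''-f')+O(kD_0^{1/2}+|\mu|\ell)$.
- The term (3.15) equals $3k\int\zeta[\phi][f']+O(k^4ND_0^{1/2})$, and so gives $2(W,\phi f')+O(kD_0^{1/2})$.
- The term (3.16) gives $O(D_0)$.
- The residual gives $-\mu(\phi,f)+O(k^2|\mu|)$.
- The second line gives $(\beta_1\phi'-\beta_2\Lambda\phi,f)+O((k^2+\ell)\Xi)$.

Since $\mathcal L^*f=f'''-f'+2\phi f'$, their sum is (3.10).

Finally, polarizing (2.1) gives $2\langle\mathcal N(S,V),V\rangle=-\langle\mathcal N(V,V),S\rangle$. Hence (3.13) and (3.5) imply

$$\frac d{dt}\mathcal E(V)=-\langle\mathcal N(V,V),S\rangle+\langle\mathcal R,V\rangle-\gamma k^4\beta_2\langle\partial_kS,V\rangle.$$

After division by $\gamma k^3M$, the three terms equal $-(\phi',W^2)$, $-\mu(\phi,W)$ and $-\beta_2(\Lambda\phi,W)$, up to $O(k\Xi^2)$. The middle one is itself $O(k\Xi^2)$ by (3.9). ∎

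We decrease $\vartheta_1$ so that (3.8) implies $\frac12\le\rho'\le\frac32$.

**Lemma 3.3.** *Under S1 with $\delta$ small, (3.5) has a $C^1$ solution $(k,\rho)$ near $t=0$, with*

$$|k(0)/k_0-1|+k_0|\rho(0)-R|+N^{-1/2}\|V(0)\|\lesssim\varepsilon. \tag{3.18}$$

*If a bounded interval $[0,t_1)$ is $\vartheta$-admissible with $\vartheta\le\vartheta_1$, then so is $[0,t_1]$, and the solution of (3.5) extends beyond $t_1$.*

*Proof.* Regard $N^{-1}\big(\langle U(t)-S,S\rangle,\langle U(t)-S,k^{-1}\partial_\rho S\rangle\big)$ as a function of $t$ and $(\log(k/k_0),k_0(\rho-R))$. It is $C^1$, because the profiles lie in the domain of $J$. At $t=0$ its second derivatives in the parameters are uniformly bounded on the unit ball. At the origin its value is $O(\varepsilon)$ and its Jacobian is $-\operatorname{diag}(9,\frac65)+O(\varepsilon+k_0^2)$. The quantitative implicit function theorem gives the first claim.

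By (3.8), the parameters have limits at $t_1$, and these satisfy the inequalities in C1. The Jacobian there is invertible by (3.17), so the implicit function theorem applies again. ∎

## 4 Weighted norm control

We now show that the weighted energy $I_L$ is dissipated, apart from terms located near the crest. This reflects the fact that the wave travels faster than its radiation.

**Proposition 4.1.** *There are $\vartheta_2\in(0,\vartheta_1]$ and $c_0,C_0>0$ with the following property. On a $\vartheta_2$-admissible interval, let $L(\tau)$ be Lipschitz with $0\le L\le\vartheta_2/|\mu|$ and $-\frac1{100}\le L_\tau\le0$. Then, almost everywhere,*

$$\frac d{d\tau}I_L+c_0D_L\le C_0e^{-\alpha L}(\ell^2+\mu^2)+C_0kD_0I_L. \tag{4.1}$$

The proof uses three lemmas. The linear energy flux is

$$j=v\zeta+a\zeta_r\operatorname{div}v+2\gamma\zeta Z_r,\qquad Z=B^{-1}\operatorname{div}v.$$

**Lemma 4.2** (See Appendix A). *Let $V$ be a mild solution of $V_t=JV+(F,B^{-1}G)$, with forcing continuous in $\mathcal H$. Let $\Psi(t,r)$ be bounded and Lipschitz. Then, for almost every $t$,*

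$$\frac d{dt}\int\Psi e(V)=\int\Psi_te(V)+\int\Psi_r\big(j-b\zeta\,\partial_rB^{-1}G\big)+\int\Psi\big(vF+a\operatorname{div}v\operatorname{div}F+\zeta G\big).$$

**Lemma 4.3.** *Let $g>0$ be radial, bounded and Lipschitz, with $|g_r|\le\kappa g$ and $b^2\kappa^2\le2a$. Then*

$$\int g\,(e(V)-j)\ge\int g\Big(\tfrac14w^2+\tfrac a2(\operatorname{div}v-\zeta_r)^2+\gamma\zeta_r^2-\gamma\kappa^2v^2\Big).$$

*Proof.* Pointwise,

$$e(V)-j=\tfrac12w^2+\tfrac a2(\operatorname{div}v-\zeta_r)^2+\gamma\zeta_r^2-2\gamma\zeta Z_r.$$

Substitute $\zeta=v-w$ in the last term, integrate by parts and use $\operatorname{div}v=BZ$. This gives

$$-\int g\zeta Z_r=\int g\,(wZ_r+Z^2+bZ_r^2)+\int g_r(v+bZ_r)Z.$$

Because $b-2\gamma=a$, completing squares yields

$$\tfrac14w^2+2\gamma wZ_r+2\gamma bZ_r^2\ge2\gamma aZ_r^2,\qquad2\gamma\big(gZ^2+g_r(v+bZ_r)Z\big)\ge-\gamma\kappa^2g\,(v^2+b^2Z_r^2).$$

The resulting coefficient of $Z_r^2$ is nonnegative. ∎

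For the rest of the section we put

$$\Psi=\psi(Y-L),\qquad g=\Psi_r,\qquad r_1=0.99|\rho|,$$

$$\mathfrak D=\int g\,(k^2|V|^2+w^2+|\partial V|^2)=\lambda k^2ND_L.$$

Then $|g_r|\le\alpha\lambda g$. For radial $u\in H^1$ one has $\omega|x|^mu^2\le2\int|u||u_r|$. Under C1 this gives

$$\sup_{|x|\ge r_1}|V|\lesssim k^{3/2}. \tag{4.2}$$

**Lemma 4.4.** *Under C1 with $\vartheta$ sufficiently small,*

$$\int_{|x|\ge r_1}g\zeta^2v\,dx\le0.93\,\gamma\int g\,(k^2\zeta^2+\zeta_r^2)+Ck^{1/2}\mathfrak D.$$

*Proof.* Write $v=p+w/2$ with $p=(v+\zeta)/2$. By (4.2), the contribution of $w$ is $O(k^{1/2}\mathfrak D)$. By C1 and (3.6),

$$\int_{r_1}^\infty p^2\,d|x|\le\frac{\|V\|^2}{2\omega r_1^m}\le\frac{64}{15}\,\frac{\gamma^2k^3}{0.99^2}\,(1+O(k^2)).$$

Let $f=\min\{|x|/r_1,1\}(\omega|x|^mg)^{1/2}\zeta$, viewed as a function of $|x|$ and extended by zero to $\mathbb R$. Then $f\in H^1(\mathbb R)$, with

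$$\|f\|_{L^2}\le\|g^{1/2}\zeta\|_{L^2},\qquad\|f'\|_{L^2}\le\|g^{1/2}\zeta_r\|_{L^2}+\Big(\frac{\alpha\lambda}2+\frac2{r_1}\Big)\|g^{1/2}\zeta\|_{L^2}.$$

The bracket is at most $k/100$. The sharp inequality $\|f\|_{L^4}^4\le3^{-1/2}\|f\|_{L^2}^3\|f'\|_{L^2}$ of Sz.-Nagy [25], followed by Young's inequality, gives

$$\|f\|_{L^4}^2\le\frac{\sqrt3}{4k^{3/2}}\big(k^2\|f\|_{L^2}^2+\|f'\|_{L^2}^2\big)\le\frac{1.01^2\sqrt3}{4k^{3/2}}\int g\,(k^2\zeta^2+\zeta_r^2).$$

The contribution of $p$ equals $\int_{r_1}^\infty pf^2\,d|x|$. We conclude by the Cauchy–Schwarz inequality, since $2\cdot1.01^2/(0.99\sqrt5)<0.93$. ∎

*Proof of Proposition 4.1.* We apply Lemma 4.2 to (3.13), writing $G=G_0+G_1$ with $G_0=\mathcal G(V,V)$. By (2.1), $\int\Psi\zeta G_0=\int g\zeta^2v$. With $e=e(V)$ we obtain

$$\begin{aligned}N\frac{dI_L}{dt}={}&\int(\Psi_t+g)e-\int g(e-j)+\int g\zeta^2v-b\int g\zeta\,\partial_rB^{-1}G_0\\&+\int\Psi\big(vF+a\operatorname{div}v\operatorname{div}F+\zeta G_1\big)-b\int g\zeta\,\partial_rB^{-1}G_1.\end{aligned} \tag{4.3}$$

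We call a term *negligible* if it is bounded by a constant times

$$(k^{1/2}+|\mu|+\ell)\,\mathfrak D+k^3N\big(e^{-\alpha L}(\mu^2+\ell\,\Xi)+kD_0I_L\big). \tag{4.4}$$

*Step 1: motion of the weight.* Differentiation gives

$$\Psi_t+g=g\Big(1-c-\gamma k^2\beta_1-\frac{\gamma k^3L_\tau}\lambda-\frac{m\rho'}{3\rho}(r-\rho)\Big).$$

Here $c-1=\gamma k^2+O(k^4)$, and the term with $L_\tau$ is at most $\gamma k^2/50$. The last term in the bracket is at most $2\gamma k^2|\mu Y|$. Where $|\mu Y|\le1/200$, it is thus at most $\gamma k^2/100$.

Where $|\mu Y|\ge1/200$ we have $|Y|\ge4L$, provided $\vartheta_2\le1/800$. There,

$$g\le\lambda e^{-\alpha L}e^{-\alpha|Y|/2}, \tag{4.5}$$

and so $k^2|\mu Y|g\le200k^2\mu^2Y^2g\lesssim k^3\mu^2e^{-\alpha L}$.

Now use (3.8) together with $\int e\lesssim N$, $k^2\int ge\lesssim\mathfrak D$ and $\int ge\lesssim kNI_L$. Up to negligible terms, the first integral in (4.3) is at most $-0.97\gamma k^2\int ge$.

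We apply Lemma 4.3 with $\kappa=\alpha\lambda$, noting that $\kappa^2v^2\le k^2e/100$ and $e\ge\zeta^2+\zeta w$. Up to negligible terms, the sum of the first two terms in (4.3) is at most

$$-\int g\Big(0.96\,\gamma k^2\zeta^2+\gamma\zeta_r^2+\tfrac14w^2+\tfrac a2(\operatorname{div}v-\zeta_r)^2\Big). \tag{4.6}$$

*Step 2: self-interaction of the remainder.* On $\{|x|\ge r_1\}$, the cubic term is covered by Lemma 4.4. On the same set, (4.2) gives $\|g^{1/2}G_0\|_{L^2}\lesssim k^{3/2}\mathfrak D^{1/2}$. Since $\|g^{1/2}\zeta\|_{L^2}\le k^{-1}\mathfrak D^{1/2}$, Lemma 2.2 shows that this part of $G_0$ contributes $O(k^{1/2}\mathfrak D)$.

On $\{|x|<r_1\}$ we have $|Y|\ge k|\rho|/200$. Hence (4.5) applies and gives $g\lesssim e^{-\alpha L}|\rho|^{-20}$. Moreover $\|V\|\lesssim|\rho|$, so $\int\zeta^2|v|\lesssim|\rho|^3$ and $\|G_0\|_{L^{4/3}}\lesssim|\rho|^2$. By Lemma 2.2 with $p=4/3$, this region contributes at most a constant times

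$$e^{-\alpha L}|\rho|^{-17}+k^{-1}\mathfrak D^{1/2}e^{-\alpha L/2}|\rho|^{-8}\lesssim k\mathfrak D+e^{-\alpha L}|\rho|^{-15}.$$

This is negligible, because $k^3N\mu^2\gtrsim|\rho|^{m-2}\ge|\rho|^{-1}$.

*Step 3: localized terms.* Lemma 3.1 and (3.8) give

$$|F|+|\operatorname{div}F|+|G_1|\lesssim\big(k^5\Xi+k^3|V|+k^2|\partial V|\big)e^{-3|y|/4}.$$

It follows that

$$\big\|e^{|y|/2}(|F|+|\operatorname{div}F|+|G_1|)\big\|_{L^2}\lesssim k^3N^{1/2}\Xi.$$

We also have $\Psi+g/k\lesssim e^{-\alpha L}e^{|y|/4}$. By the Cauchy–Schwarz inequality and Lemma 2.2, the second line of (4.3) is bounded by a constant times

$$k^3Ne^{-\alpha L}\,\Xi\,(\ell+kD_0^{1/2})+k^4Ne^{-\alpha L/2}D_L^{1/2}\,\Xi.$$

This is negligible, since $e^{-\alpha L}D_0\le D_L$.

*Step 4: conclusion.* The sum of (4.6) and the main term in Lemma 4.4 is at most $-c_1\mathfrak D$ for some $c_1>0$. For small $\vartheta_2$, a part of this absorbs the first term of (4.4). Young's inequality bounds $e^{-\alpha L}\ell\,\Xi$ by an arbitrarily small multiple of $D_L$ plus a multiple of $e^{-\alpha L}(\ell^2+\mu^2)$. Division by $\gamma k^3N$ gives (4.1). ∎

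We decrease $\vartheta_2$ so that $C_0\vartheta_2^3\le c_0/2$.

**Corollary 4.5.** *If $\mathcal J$ is a $\vartheta_2$-admissible $\tau$-interval with left endpoint $\tau_0$ and length at most $2T$, then*

$$\int_{\mathcal J}\Xi^2\,d\tau\le C_T\Big(I_0(\tau_0)+\sup_{\mathcal J}\mu^2\Big).$$

*Proof.* For $L=0$, (4.1) and (3.7) give $\frac d{d\tau}I_0+\frac{c_0}2D_0\lesssim I_0+\mu^2$. Apply Grönwall's inequality. ∎

## 5 Local control near the crest

To close (4.1) we need to bound $\ell$. We do so by comparing $V$ with the shelf, through

$$\tilde\ell^{\,2}=\frac1N\int e^{-|y|/2}\big|V-s\mu P(y)(1,1)\big|^2.$$

Note that $\ell^2\le2\tilde\ell^{\,2}+C\mu^2$ and $\tilde\ell\lesssim\Xi$. A *window* is a $\tau$-interval $\mathcal J=[\tau_0,\tau_0+2T]$, and $\mathcal J^+=[\tau_0+T,\tau_0+2T]$ denotes its second half.

**Proposition 5.1.** *For each $\eta>0$ there are $T\ge1$, $L_*\ge0$ and $\vartheta_3\in(0,\vartheta_2]$ such that every $\vartheta_3$-admissible window satisfies*

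$$\int_{\mathcal J^+}\tilde\ell^{\,2}\,d\tau+\frac1N\Big|\int_{\mathcal J^+}\Big(\frac d{d\tau}\mathcal E(V)-2M\mu^2\Big)d\tau\Big|\le\eta\int_{\mathcal J}\big(e^{\alpha L_*}D_{L_*}+\mu^2\big)\,d\tau. \tag{5.1}$$

*These constants do not depend on the solution or on $k_0,R$.*

*Proof.* Fix $T\ge1$. Take any sequence of solutions and parameters, the $n$-th of which has an $e^{-n}$-admissible window. We translate the windows to $\mathcal J=[0,2T]$, mostly suppress the index, and set

$$z_n=\Big(\int_{\mathcal J}(e^{\alpha n}D_n+\mu^2)\,d\tau\Big)^{1/2}>0.$$

We claim that, along a subsequence, the left side of (5.1) is at most $(CT^{-1/2}+o(1))z_n^2$, with $C$ independent of $T$ and of the sequence. This suffices. Indeed, choose $T$ with $CT^{-1/2}<\eta$. If (5.1) failed for $(L_*,\vartheta_3)=(n,e^{-n})$ and all large $n$, the counterexamples would contradict the claim.

*Step 1: the parameters freeze.* By (3.7) and Corollary 4.5,

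$$\tfrac12\int_{\mathcal J}\Xi^2\,d\tau\le z_n^2\le C_Te^{(2\alpha-2)n}\to0.$$

We have $k_\tau/k=\beta_2$ and $\rho_\tau/\rho=2\mu\rho'/m$. By (3.8), each of $k,\rho,\lambda,M,\mu$ therefore varies on $\mathcal J$ by a factor $1+o(1)$. Along a subsequence there are constants $\hat\lambda\in[\frac12,2]$ and $\hat\mu$, with $2T\hat\mu^2\le1$, such that

$$\lambda/k\to\hat\lambda,\quad\mu/z_n\to\hat\mu\quad\text{uniformly},\qquad\beta_i/z_n\rightharpoonup\hat\beta_i\quad\text{in }L^2(\mathcal J).$$

*Step 2: compactness.* By the definition of $D_0$, the functions $W_n=W/z_n$ are bounded in $L^2(\mathcal J;H^1_{\rm loc})$ and in $L^2(\mathcal J;L^2(e^{-|y|/4}dy))$. Let $\hat W$ be a weak limit along a subsequence. We have $e^{\alpha n}\psi'(Y-n)\to\alpha e^{2\nu y}$ locally uniformly, where $\nu=\alpha\hat\lambda/2\in[\alpha/4,\alpha]$. Lower semicontinuity gives

$$\int_{\mathcal J}\|\hat W\|_\nu^2\,d\tau\lesssim1, \tag{5.2}$$

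uniformly in $T$.

For $f\in C_c^\infty$, (3.9) and (3.10) show that $\langle V,X_f\rangle/(Nz_n)$ is bounded in $W^{1,1}(\mathcal J)$, and hence precompact in $L^2(\mathcal J)$. By (3.9) again, $(W_n,f)\to(\hat W,f)$ strongly in $L^2(\mathcal J)$. On a bounded $y$-interval, the $L^2$ norm is controlled by finitely many such functionals plus an arbitrarily small multiple of the $H^1$ norm. The bound with weight $e^{-|y|/4}$ controls the tails. Consequently

$$W_n\to\hat W\quad\text{strongly in }L^2\big(\mathcal J;L^2(e^{-|y|/2}dy)\big). \tag{5.3}$$

*Step 3: the limit relaxes to the shelf.* After division by $z_n$, the errors in (3.9) and (3.10) tend to zero in $L^1(\mathcal J)$. Thus, in the sense of distributions,

$$\hat W_\tau=\mathcal L\hat W-\hat\mu\phi+\hat\beta_1\phi'-\hat\beta_2\Lambda\phi,\qquad(\hat W,\phi)=(\hat W,\phi')=0. \tag{5.4}$$

By (5.2) and elliptic regularity, the time mollifications of $\hat W$ take values in the domain of $\mathcal L$. They are classical solutions of the mollified equation in $L^2_\nu$. We may therefore pair (5.4) with $\phi$, and use Duhamel's formula between almost every pair of times. Pairing with $\phi$ gives $6\hat\mu+9\hat\beta_2=0$, that is,

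$$\hat\beta_2=-\tfrac23\hat\mu. \tag{5.5}$$

Let $H=\hat W-\hat\mu P$. By (2.3), $H_\tau-\mathcal LH$ lies in $\operatorname{span}\{\phi',\Lambda\phi\}$. Hence $\Pi H(\tau)=e^{(\tau-\tau')\mathcal L}\Pi H(\tau')$. By (2.2), the conditions $(H,\phi)=(H,\phi')=0$ determine $H-\Pi H$ from $\Pi H$, and they give $\|H\|_\nu\lesssim\|\Pi H\|_\nu$.

Theorem 2.3 now yields $\int_{\mathcal J^+}\|H\|_\nu^2\,d\tau\lesssim\|H(\tau')\|_\nu^2$ for almost every $\tau'\in[0,T]$. We average over $\tau'$ and use (5.2) and $T\hat\mu^2\le1$ to obtain

$$\int_{\mathcal J^+}\|H\|_\nu^2\,d\tau\lesssim T^{-1}. \tag{5.6}$$

*Step 4: conclusion.* We have $\tilde\ell^{\,2}\lesssim\int_{\mathbb R}e^{-|y|/2}(W-\mu P)^2dy+k^2\Xi^2$. By (5.3) and (5.6), the first term of (5.1) is at most $(CT^{-1}+o(1))z_n^2$.

By (3.11), (5.3) and (5.5), the second term divided by $z_n^2$ converges to

$$\hat\lambda^{-3}\Big|\int_{\mathcal J^+}\Big(-(\phi',\hat W^2)+\tfrac23\hat\mu(\Lambda\phi,\hat W)-2\hat\mu^2\Big)d\tau\Big|.$$

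By (2.3), the integrand vanishes when $\hat W=\hat\mu P$. It is therefore $O(\|H\|_\nu^2+|\hat\mu|\|H\|_\nu)$, and (5.6) bounds the integral by $CT^{-1/2}$. This proves the claim. ∎

## 6 Global control

We now add up the window estimates. The resulting constants do not depend on the number of windows.

**Proposition 6.1.** *There are $\eta_0,C_1>0$ such that for each $\eta\in(0,\eta_0]$ there are $\vartheta\in(0,\vartheta_2]$ and $C_\eta>0$ with the following property. Assume S1 with $\delta$ sufficiently small in terms of $\eta$. Suppose that $[0,t_1]$ is $\vartheta$-admissible for the parameters of Lemma 3.3, and that $\rho(t_1)\le R_1$. Then, with $\tau_1=\tau(t_1)$,*

$$I_0(\tau_1)\le C_\eta\varepsilon^2, \tag{6.1}$$

$$\big|\mathcal E(V(t_1))-\Gamma(\rho(t_1))\big|+N\int_0^{\tau_1}\tilde\ell^{\,2}\,d\tau\le C_1\eta\,\Gamma(\rho(t_1))+C_\eta\varepsilon^2E. \tag{6.2}$$

*Proof.* Put $\eta_0=\min\{1,c_0/(32C_0)\}$. Take $T,L_*,\vartheta_3$ from Proposition 5.1, and choose $\vartheta\le\vartheta_3$ with $C_0\vartheta^3e^{\alpha L_*}\le c_0/2$. Constants without a subscript do not depend on $\eta$.

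*Step 1: consequences of S1.* The function $\rho$ is increasing, and $|\rho(0)/R-1|\lesssim\varepsilon^2$ by (3.18). Hence

$$k\lesssim\delta,\qquad|\mu|\lesssim\varepsilon,\qquad I_0(0)\lesssim\varepsilon^2,\qquad E=3N\big(1+O(\varepsilon+k_0^2)\big). \tag{6.3}$$

The definitions give $2M\mu^2\,d\tau=\frac{16}9\gamma\omega m^2|\rho|^{m-2}\,dt$. The coefficient of $dt$ is the slope $|\Gamma'(\rho)|$ of (1.5). Furthermore, $\rho'=1+O(\delta)$ and $\Gamma(\rho(0))\lesssim|R|^{m-2}\varepsilon/k_0\lesssim\varepsilon^2E$. It follows that

$$\int_0^{\tau_1}2M\mu^2\,d\tau=(1+O(\delta))\,\Gamma(\rho(t_1))+O(\varepsilon^2E). \tag{6.4}$$

In particular $\int_0^{\tau_1}\mu^2\,d\tau\lesssim1$.

*Step 2: summation.* For $\sigma\in\{0,\frac1{100T}\}$, define

$$L(\tau)=L_*+\min\{\sigma(\tau_1-\tau),\varepsilon^{-1/2}\},\qquad\theta=e^{-\alpha(L-L_*)},\qquad\mathcal I=e^{\alpha L_*}I_L,\qquad\mathcal D=e^{\alpha L_*}D_{L_*}.$$

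For small $\delta$, this $L$ is allowed in Proposition 4.1, which gives

$$\mathcal I_\tau+c_0\theta\mathcal D\le C_0\theta(\ell^2+\mu^2)+C_0kD_0\mathcal I. \tag{6.5}$$

Consider those windows $[\tau_1-(i+2)T,\tau_1-iT]$, $i=0,1,\dots$, that lie in $[0,\tau_1]$. Almost every point belongs to at most two of them, and $\theta$ varies by at most a factor two on each. Their second halves cover $[0,\tau_1]$, apart from an initial segment $[0,\tau_2]$ with $\tau_2<2T$. On that segment, Corollary 4.5 gives

$$\int_0^{\tau_2}\Xi^2\,d\tau\le C_\eta\varepsilon^2. \tag{6.6}$$

Summing (5.1), we obtain

$$\int_0^{\tau_1}\theta\tilde\ell^{\,2}\,d\tau\le4\eta\int_0^{\tau_1}\theta(\mathcal D+\mu^2)\,d\tau+C_\eta\varepsilon^2. \tag{6.7}$$

*Step 3: the case $\sigma=0$.* Here $\theta=1$. By the choice of $\vartheta$, the last term in (6.5) is at most $\frac{c_0}2\mathcal D$. Integration gives

$$\tfrac12\mathcal I(\tau_1)+\frac{c_0}2\int_0^{\tau_1}\theta\mathcal D\,d\tau\le\mathcal I(0)+C_0\int_0^{\tau_1}\theta(\ell^2+\mu^2)\,d\tau. \tag{6.8}$$

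Insert $\ell^2\le2\tilde\ell^{\,2}+C\mu^2$ and (6.7). Since $8C_0\eta\le c_0/4$, the resulting term with $\mathcal D$ can be absorbed, and

$$\mathcal I(\tau_1)+\int_0^{\tau_1}\theta\mathcal D\,d\tau\le C\int_0^{\tau_1}\theta\mu^2\,d\tau+C_\eta\varepsilon^2. \tag{6.9}$$

We now sum (5.1) once more. On $[0,\tau_2]$ we use (6.6), together with the bound $|\frac d{d\tau}\mathcal E(V)|\lesssim N\Xi^2$ from (3.11). As $\mathcal E(V(0))\lesssim\varepsilon^2N$, we find

$$\Big|\mathcal E(V(t_1))-\int_0^{\tau_1}2M\mu^2\,d\tau\Big|+N\int_0^{\tau_1}\tilde\ell^{\,2}\,d\tau\le2\eta N\int_0^{\tau_1}(\mathcal D+\mu^2)\,d\tau+C_\eta\varepsilon^2N.$$

By (6.9) and (6.4), this proves (6.2) when $\delta\le\eta$.

*Step 4: the case $\sigma=1/(100T)$.* Step 3 shows that $\int_0^{\tau_1}D_0\,d\tau\le C_\eta$. Hence $C_0\int_0^{\tau_1}kD_0\,d\tau\le\log2$ for small $\delta$. Multiplying (6.5) by $\exp(-C_0\int_0^\tau kD_0)\in[\frac12,1]$ and integrating gives (6.8) again, and therefore also (6.9). This time,

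$$\int_0^{\tau_1}\theta\mu^2\,d\tau\le\frac{\sup\mu^2}{\alpha\sigma}+e^{-\alpha\varepsilon^{-1/2}}\int_0^{\tau_1}\mu^2\,d\tau\le C_\eta\varepsilon^2.$$

Since $I_0(\tau_1)\le\mathcal I(\tau_1)$ by (3.7), this proves (6.1). ∎

## 7 Nonlinear stability

It remains to show that C1 persists until the crest reaches $R_1$.

*Proof of Theorem 1.1.* Fix $\eta\le\eta_0$ with $C_1\eta\le1/25$, and take $\vartheta$ from Proposition 6.1. For small $\delta$, Lemma 3.3 provides a decomposition near $t=0$ for which all inequalities in C1 are strict. If $\rho(0)\ge R_1$, we take $t_*=0$, and the theorem follows from (3.18).

Otherwise, let $t_*$ be the supremum of the times $t_1$ for which $[0,t_1]$ is $\vartheta$-admissible and $\rho(t_1)\le R_1$. It is finite, because $\rho'\ge\frac12$. By Lemma 3.3, the interval $[0,t_*]$ is admissible and the decomposition extends past $t_*$.

We check that, for small $\delta$, all inequalities in C1 remain strict at $t_*$. By (6.3) and (6.1),

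$$k+|\mu|\le C\delta<\vartheta,\qquad I_0\le C_\eta\delta^2<\vartheta^2.$$

Since $\Gamma(\rho)\le\max\{\Gamma(\rho(0)),\Gamma(R_1)\}\le E/4$, (6.2) gives

$$\mathcal E(V)\le(0.26+C_\eta\delta^2)E\le0.27E.$$

By (3.6), it follows that $\|V\|^2\le\frac{27}{73}\|S\|^2<\frac25\|S\|^2$. Finally, (3.6) and (6.3) give

$$\frac{k^3}{\lambda^3}=\frac MN=\Big(1-\frac{\mathcal E(V)}E\Big)\big(1+O(\varepsilon+k_0^2+k^2)\big), \tag{7.1}$$

so that $\frac12<\lambda/k<2$.

By continuity, admissibility persists beyond $t_*$. The definition of $t_*$ then forces $\rho(t_*)=R_1$. The bounds on $k$ and $\rho$ are contained in (3.8), (3.18) and C1. Estimate (1.6) follows from (6.1), because $\min\{1,e^{y/100}\}\le2\psi(Y)$. ∎

## 8 Validity of reduced dynamics

The amplitude law is now a consequence of the energy balance.

*Proof of Theorem 1.2.* Run the argument of Section 7 with $\min\{\eta_0,\eta/C_1,1/(25C_1)\}$ in place of $\eta$. By local uniqueness in Lemma 3.3, this does not change $k$ or $\rho$. Since $s\mu=2m/(3k\rho)$ and $d\tau=\gamma k^3dt$, estimate (6.2) contains both (1.7) and (1.9). If $t_*=0$, these follow instead from $\mathcal E(V(0))+\Gamma(\rho(0))\lesssim\varepsilon^2E$. Substituting (1.7) into (7.1) gives (1.8). ∎

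*Proof of Corollary 1.3.* For $d=2$ and $\rho\ge R$ we have $\lambda\le k_0$ and $\rho\lambda^3=Rk_0^3$. Let $\varepsilon$ be the larger of $(Rk_0^3)^{-1}$ and the relative initial error. Then $\varepsilon\to0$ and

$$E=3N(1+o(1))=\frac{16\pi}9(b-a)K\,(1+o(1)).$$

Hence $\Gamma(\rho)/E=K^{-1}|\log(\rho/R)|(1+o(1))$. In particular $\Gamma(R_1)/E\to\theta_0<1/4$, so for each $\delta>0$ the setting S1 eventually holds. The two asymptotic formulas follow from (1.7) and (1.8), since $\eta$ is arbitrary. ∎

## Appendix A: Technical proofs

*Proof of Lemma 3.1.* We have $c=1+\gamma k^2+O(k^4)$ and $Q_k(r-\rho)=s(1+O(k^2))\phi(y)$, where the error terms are smooth functions of $k^2$ alone. This gives (3.1).

On $\{|x|\le|\rho|/2\}$ we have $|y|\ge\frac12|\rho|^{2/3}$, so $e^{-|y|/16}$ is smaller than any power of $1/|\rho|$. Terms containing $\chi^2-\chi$ or a derivative of $\chi$ are therefore $\mathcal O(|\rho|^{-n})$ for every $n$. For the same reason, each factor $1/r$ in the expressions below contributes $O(1/|\rho|)=O(k^3)$. Each derivative $\partial_r$ contributes $O(k)$.

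This proves $X_f^\flat=X_f+\mathcal O(k^4)$. Identity (3.4) then follows from $dx=\omega|\rho|^mk^{-1}(1+y/(k\rho))^m\,dy$ and $k|\rho|\ge k^{-2}$.

The first component of $(c\partial_\rho-J)X_f$ is $(1-c)k[f']$, up to a cutoff term. Applying $B$ to the second component gives

$$-ckB[f']+A\operatorname{div}[f]=(1-c)k[f']+(bc-a)k^3[f''']+\mathcal O(k^2/|\rho|).$$

This proves (3.3).

Finally, $\mathcal R_1=-cQ_k\,\partial_r\chi$ is a cutoff term. Apart from cutoff terms, the part of $B\mathcal R_2$ without factors $1/r$ is

$$-\chi\,\partial_r\Big((bc^2-a)Q_k''-(c^2-1)Q_k+\tfrac{3c}2Q_k^2\Big)=0.$$

The remaining part is $-m\chi Q_k/r+\mathcal O(k^4/|\rho|)$. Since $1/r-1/\rho=-y/(kr\rho)$, it equals $-m[\phi]/\rho+\mathcal O(k^4/|\rho|)$. As $m/\rho=2\gamma k^3\mu$, this proves (3.2). ∎

*Proof of Lemma 4.2.* Radial mollification commutes with $J$. The time-integrated identity is continuous with respect to $V$ and the forcing in $C_t\mathcal H$. We may therefore assume that both are smooth in $x$.

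For any $u$,

$$\int\Psi(\zeta u+b\zeta_ru_r)=\int\Psi\zeta Bu-b\int\Psi_r\zeta u_r.$$

The choice $u=B^{-1}G$ gives the terms with $G$, and the terms with $F$ are immediate. For the contribution of $JV$, take $u=-B^{-1}A\operatorname{div}v$ and use $bB^{-1}A=a+2\gamma B^{-1}$. Adding the terms from $v_t=-\zeta_r$, we obtain

$$-\int\Psi\operatorname{div}\big(v\zeta+a\zeta_r\operatorname{div}v-a\zeta\,\partial_r\operatorname{div}v\big)+\int\Psi_r\,\zeta\,\big(a\,\partial_r\operatorname{div}v+2\gamma Z_r\big).$$

An integration by parts turns this into $\int\Psi_rj$. ∎
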